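\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{Stable Vocal Fold Oscillation with Closure and Double Pressure Peaks in a Hydrodynamic Semi-Continuum Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vocal fold (VF) vibration is a self-excited motion in which a steady lung pressure drives repeated opening and closing of the glottis. LaMar, Qi and Xin modeled it by quasi-one dimensional gas dynamics coupled to two masses, and found numerically an oscillation with two unequal pressure peaks per cycle. We correct the momentum equation of their model, supply well-posed end conditions, and prove that such oscillations occur. First, every linearly stable cycle of the Bernoulli two mass model persists as an exponentially attracting periodic solution of the nonlinear compressible system, if sound crosses the glottis fast enough. Second, for weakly coupled masses we construct such cycles, with finite amplitude and complete closure. Third, when the upper edge opens after the lower one, the air pressure has a peak above lung pressure at the closing stage and a lower peak at the opening stage. Finally, we derive the corrected system from the two dimensional Navier-Stokes equations coupled to the masses, with an error bound of second order in the aspect ratio. The additional momentum source in the original model is absent in this limit, and is not needed for oscillation.
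\end{abstract}

PACS numbers: 43.70.Bk, 43.28.Ra, 43.40.Ga.

\section{INTRODUCTION}

The vocal folds (VF) turn a steady supply of air into the pulse train of voiced speech. A model of this process should have a stable periodic motion in which the glottis closes, and its flow equations should follow from fluid mechanics. The elastic part is well served by lumped models \cite{IF,SH,ST}, which continue to be refined \cite{BNZ,SZP}. The air is usually described either by Bernoulli's law with a separation rule \cite{Pel}, or by a Navier-Stokes (NS) computation.

LaMar, Qi and Xin \cite{LQX} proposed an intermediate description, a quasi-one dimensional compressible flow coupled to two masses. Their simulations show sustained vibration with closure and unequal double pressure peaks. Their flow equations come from a formal averaging of the NS system \cite{XHQ}. They contain a momentum source $\rho uA_t$, which is credited with the transfer of energy to the VF. More recent unsteady models are built to respect the power balance, and are also studied by simulation \cite{RHSW}.

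\bigskip

Two lines of analysis bear on such models. The first concerns oscillation. Onset is understood through linear stability \cite{Ti,XHQ,ZNB}, and Lucero \cite{Lu} treated the limit cycles of a planar VF oscillator by Hopf theory and numerical continuation. For compressible duct flow, stable periodic solutions are known when the period is imposed by small boundary data \cite{QYZ}. Barr\'e, Berglund and Horii \cite{BBH} obtain periodic solutions of a conservation law coupled to an oscillator, in a setting where the oscillator obeys a closed ODE. In phonation the period is unknown, the wall motion is large, and the coupling acts in both directions.

The second line concerns derivation. Bella, Feireisl, Lewicka and Novotn\'y \cite{BFLN} justified the nozzle equations for a rigid duct with slip walls. Their bound on the relative energy, which is a squared error, is of order $\eps+\mu$, for aspect ratio $\eps$ and viscosity $\mu$. Inviscid limits with wall friction or no slip are treated in \cite{Su,BN} for fixed domains, and in \cite{BNR} for a moving rigid body at low Mach number.

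\bigskip

In this paper we prove that a compressible semi-continuum model has {\bf an attracting self-oscillation with complete closure and unequal double pressure peaks}. To our knowledge, no existence theorem for such an oscillation was available for a VF model with a PDE for the air. The proof requires fast acoustics and weakly coupled masses, but not small amplitude. We also derive the flow equations for {\bf walls moved by the flow itself}, with a relative energy bound of order $\eps^4+\mu$, plus explicit wall shear and end terms. Under the boundary layer assumptions made in \cite{LQX}, the limit has no source $\rho uA_t$. The oscillation theorems hold both with and without that term.

Section 2 sets up the model. Section 3 presents the method and then the oscillation results. Section 4 contains concluding remarks, and section 5 is an appendix on the derivation from the NS system.

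\section{THE SEMI-CONTINUUM MODEL}

Air flows through a channel $0\le x\le1$ of width $A(x,y)$, where $y=(y_1,y_2)$ gives the positions of the lower and upper masses. We write $A_t=\nabla_yA\cdot y'$. The gas is isothermal. Velocity $u$ is measured in units of the sound speed, and density $\rho$ and pressure $p$ in ambient units, so that $p=\rho$. Time is measured by the natural frequency of the lower mass, and $\eta$ is the time sound takes to cross the channel. The data of \cite{LQX} give $\eta\approx3\times10^{-3}$. In terms of the mass flux and the Bernoulli head,
\[
Q=\rho uA,\qquad B=\tfrac12u^2+\log\rho,
\]
the equations are:

\noindent$\bullet$ mass balance:
\begin{equation}
\eta(\rho A)_t+Q_x=0; \label{mass}
\end{equation}
$\bullet$ momentum balance:
\begin{equation}
\eta u_t+B_x=\theta\,\eta\,uA_t/A; \label{mom}
\end{equation}
$\bullet$ motion of the masses:
\begin{equation}
y''=g(y,y')+\Lambda\int_0^1(\rho-1)\nabla_yA\,dx. \label{ode}
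\end{equation}
Here $g$ collects springs and dampers, and $\Lambda$ is a positive diagonal matrix. The flow system of \cite{LQX} is the case $\theta=1$. The corrected system is the case $\theta=0$. Multiplying (\ref{mass}) by $B$ and (\ref{mom}) by $Q$ gives
\[
\frac{d}{dt}\int_0^1\! A\big(\tfrac12\rho u^2+\rho\log\rho-\rho+1\big)dx
=-\frac1\eta[QB]_0^1-\int_0^1\!(\rho-1)A_t\,dx+\theta\!\int_0^1\!\rho u^2A_t\,dx .
\]
Thus for $\theta=1$ an opening channel gains energy that neither the lungs nor the masses supply.

Subsonic flow admits one boundary condition at each end, so we do not prescribe both $\rho$ and $u$ at the inlet as in \cite{LQX}. We impose
\begin{equation}
B+ZQ=P\quad(x=0),\qquad Q=s(y)\sqrt{2B}\quad(x=1). \label{bc}
\end{equation}
The first condition describes lungs at pressure $e^P$ behind an impedance $Z$. The second describes a jet of width $s(y)$ at ambient pressure. The function $s$ carries the separation rule, and the glottis is closed when $s=0$. As with the cutoff in \cite{LQX}, the channel keeps a residual width, but at closure no air leaves it. We assume throughout that $A,s,g$ are smooth and
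\[
\inf A>0,\qquad 0\le s\le1.1A,\qquad Z>0,\qquad 0<P\le\tfrac18,\qquad \theta\in\{0,1\}.
\]

Since $Q=Ae^Bue^{-u^2/2}$, the subsonic states $|u|<1$ correspond smoothly and bijectively to the pairs $w=(B,Q)$ with $|Q|<Ae^{B-1/2}$. For these states
\begin{equation}
\frac{\partial\rho}{\partial B}=\frac{\rho}{1-u^2},\qquad
\frac{\partial\rho}{\partial Q}=-\frac{u}{A(1-u^2)}. \label{mono}
\end{equation}
Setting $\eta=0$ gives Bernoulli's law. Then $w$ is constant in $x$ and equals
\[
\bar w(y)=(\bar B,\bar Q)=(\tfrac12U^2,sU),\qquad U=\sqrt{Z^2s^2+2P}-Zs .
\]
This state is subsonic, because $\bar Q\le0.55A<e^{-1/2}A$. Denote its density by $\bar\rho(x,y)$. As $s$ grows, $\bar B$ falls and $\bar Q=(P-\bar B)/Z$ rises. By (\ref{mono}), for fixed $A$,
\begin{equation}
\bar\rho\ \text{ decreases strictly with } s,\qquad \bar\rho=e^P\ \text{ at } s=0. \label{dec}
\end{equation}
Putting $\rho=\bar\rho$ in (\ref{ode}) gives the {\it Bernoulli model}, an ODE $Y'=X(Y)$ for $Y=(y,y')$.

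\bigskip

Our first theorem holds in this generality. To construct cycles we use the two mass system
\begin{align}
y_1''+\kappa(y_1)+\delta\big[r_1(y_1)y_1'+k(y_1-y_2)\big]&=\delta\lambda\int_0^1(\rho-1)A_{y_1}dx, \label{m1}\\
m_2y_2''+r_2y_2'+k_2y_2+k(y_2-y_1)&=0. \label{m2}
\end{align}
All constants are positive, $\inf r_1>0$, and we set $K=k_2+k$. The number $\lambda$ is the strength of the aerodynamic drive. Small $\delta$ means a lightly damped, weakly driven lower mass attached to a light upper mass; a common factor $\delta$ has been removed from (\ref{m2}). As in \cite{LQX}, the rest gap is zero and the air exerts no force on the upper mass. The hypotheses are:

\begin{itemize}
\item[(H1)] $A=A(x,y_1)$, $A_{y_1}$ is bounded and nonnegative, and $\int_0^1A_{y_1}dx=1$ for $y_1\ge0$.
\item[(H2)] $s=0$ unless $y_1,y_2>0$. In that quadrant $s$ increases strictly with $y_2$.
\item[(H3)] $\kappa(y_1)=y_1$ for $y_1\ge0$, and $\kappa'\ge1$ is bounded. Either (a) $\kappa$ is linear, or (b) $r_2^2\ge4m_2K$.
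\end{itemize}

Thus the upper mass acts as a lip that controls the jet, as in \cite{SH}. Case (b) allows any collision stiffness of the lower mass. For an example take $A=A_0(x)+\alpha(y_1)$, where $A_0\ge y_c>0$, $\alpha\ge-y_c/2$, $0\le\alpha'\le1$, and $\alpha(y_1)=y_1$ for $y_1\ge0$. For $y_1,y_2>0$ take
\[
s=\frac{s_1s_2}{(y_c^n+s_1^n+s_2^n)^{1/n}},\qquad s_1=1.1\,y_1e^{-y_c/y_1},\quad s_2=y_2e^{-y_c/y_2}.
\]
For small $y_c$ and a large integer $n$, this smooths the separation rule $\min(1.1y_1,y_2)$ used in \cite{LQX}.

\section{ANALYTICAL METHOD AND OSCILLATION RESULTS}

We work with the deviation $v=w-\bar w(y)$ from Bernoulli's law. Let $q=(\rho A,u)$, regarded as a function of $(w,A)$, and put
\[
S=\frac{\partial q}{\partial w}=\begin{pmatrix}1/(\rho A)&u\\u&\rho A\end{pmatrix}^{-1},\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The matrix $S$ is symmetric and positive definite for subsonic flow. The system (\ref{mass})--(\ref{bc}) becomes
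\begin{gather}
\eta Sv_t+Jv_x=\eta f(x,v,Y),\qquad Y'=X(Y)+G(v,Y), \label{sys}\\
v_1+Zv_2=0\quad(x=0),\qquad v_2=b(v_1,y)\quad(x=1), \label{vbc}
\end{gather}
where
\begin{gather*}
f=-q_AA_t-S\,\bar w_yy'+\theta(0,uA_t/A),\qquad
G=\Big(0,\ \Lambda\!\int_0^1(\rho-\bar\rho)\nabla_yA\,dx\Big),\\
b=s(y)\Big(\sqrt{2\bar B+2v_1}-\sqrt{2\bar B}\Big).
\end{gather*}
Note that $G(0,Y)=0$, $b(0,y)=0$ and $\partial b/\partial v_1\ge0$. Below, $\|\cdot\|$ is the norm of $L^2(0,1)$.

We use the standard local theory of $2\times2$ hyperbolic boundary problems \cite{IL,BC}. Suppose that one characteristic enters at each end, and that the linearized boundary condition does not vanish on its eigenvector. Call $H^2$ data {\it compatible} if they satisfy the boundary conditions and their first time derivatives. Such data give a unique local solution in $\bigcap_{j\le2}C^j_tH_x^{2-j}\subset C^1$. It continues as long as its $H^2$ norm is bounded and the two structural conditions hold uniformly.

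Here the speeds are $(u\pm1)/\eta$, with eigenvectors $(1,\pm\rho A)$. The boundary requirement holds because $1+Z\rho A>0$ and $\rho A+\partial b/\partial v_1>0$, also at closure. The ODE is solved within the same Picard iteration, since $Y$ is one time derivative smoother than $v$.

The basic estimate uses a weighted energy of a kind familiar in boundary control \cite{BC}. It is uniform over open and closed exits.

\begin{lem}\label{L1}
Let $S(x,t)$ be symmetric, with $C_0^{-1}\le S\le C_0$ and $|S_x|+|S_t|\le C_0$, and let $\beta(t)\ge0$. Suppose that $\zeta$, of class $H^1$ in $(x,t)$, solves
\[
\eta S\zeta_t+J\zeta_x=h,\qquad \zeta_1+Z\zeta_2=0\ \ (x=0),\qquad \zeta_2=\beta\zeta_1+j\ \ (x=1).
\]
There are $c,C_1,\eta_1>0$, depending only on $C_0$ and $Z$, such that for $\eta<\eta_1$
\[
\|\zeta(t)\|\le C_1e^{-ct/\eta}\|\zeta(0)\|+C_1\sup_{[0,t]}(\|h\|+|j|).
\]
\end{lem}

\begin{proof}
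Take $N=C_0(C_0+1)$, so that $NS-S_x\ge I$. Let $\chi=\chi_0e^{-Nx}$ and $\hat S=S+\chi SJS$. Choose $\chi_0>0$ so small that $\hat S\ge S/2$ and $\chi_0C_0(1+Z^2)\le2Z$. Multiplying the equation by $2(\zeta+\chi JS\zeta)$ gives
\begin{multline*}
\eta\frac d{dt}\int\zeta\cdot\hat S\zeta+\int\chi\,\zeta\cdot(NS-S_x)\zeta+\big[2\zeta_1\zeta_2+\chi\,\zeta\cdot S\zeta\big]_0^1\\
=\eta\int\zeta\cdot\hat S_t\zeta+2\int h\cdot(\zeta+\chi JS\zeta).
\end{multline*}
The end $x=0$ contributes $2Z\zeta_2^2-\chi_0\zeta\cdot S\zeta\ge0$. The end $x=1$ contributes $2\beta\zeta_1^2+2j\zeta_1+\chi\,\zeta\cdot S\zeta\ge-Cj^2$. For small $\eta$, the quantity $\mathcal L=\int\zeta\cdot\hat S\zeta$ therefore obeys $\eta\mathcal L'+2c\mathcal L\le C(\|h\|^2+j^2)$. Integration gives the claim.
\end{proof}

The next theorem is of Tikhonov type; see \cite{TPG} for linear hyperbolic systems. Initial time derivatives are computed from (\ref{sys}).

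\begin{thm}[Persistence of cycles]\label{T1}
Suppose the Bernoulli model has a periodic orbit $\mathcal C$ of period $T_0$, whose three nontrivial Floquet multipliers lie inside the unit circle. There is $d>0$ such that the following holds for each $R>0$ and all $\eta<\eta_0(R)$.

(i) The system (\ref{mass})--(\ref{bc}) has a periodic $C^1$ solution, of period $T_0+O(\eta)$, whose orbit $Y$ lies within $O(\eta)$ of $\mathcal C$.

(ii) All compatible data with
\begin{equation}
\operatorname{dist}(Y(0),\mathcal C)\le d,\qquad \|v(0)\|_\infty\le d,\qquad \|v_t(0)\|_\infty+\|v_{tt}(0)\|\le R \label{data}
\end{equation}
give global $C^1$ solutions. These converge exponentially in $L^2\times\mathbb R^4$ to time translates of the periodic solution.

(iii) Along all these solutions, uniformly in $x$ and $t$,
\begin{equation}
\log p=\log\bar\rho(x,y)+\eta\,p_1(x,Y)+O(\eta^2). \label{exp}
\end{equation}
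The function $p_1$ is smooth, does not depend on $g$ or $\Lambda$, and satisfies
\begin{equation}
p_1=-Ze^P\int_0^1\nabla_yA\cdot y'\,dx\qquad\text{wherever } s(y)=0. \label{p1}
\end{equation}
\end{thm}

\begin{proof}
Fix a compact neighborhood $\mathcal K$ of $\mathcal C$. Take $d$ so small that all states with $Y\in\mathcal K$ and $|v|\le2d$ are subsonic and have $B>0$. Let $C_1$ be the constant of Lemma \ref{L1} for such states when $|v_x|+|v_t|\le1$. Put $R'=(C_1+1)R+1$, and consider a time interval on which
\begin{equation}
Y\in\mathcal K,\qquad\|v\|_\infty\le2d,\qquad\|v_t\|_\infty\le R',\qquad\|v_{tt}\|\le R'. \label{boot}
\end{equation}
Constants that multiply a power of $\eta$ may depend on $R$. The others do not.

{\it Step 1: low derivatives.} Equation (\ref{sys}) and its time derivative give $\|v_x\|_\infty+\|v_{xt}\|\le C\eta$. By the mean value theorem the exit condition reads $v_2=\beta v_1$, with $0\le\beta\le C$. Together with the inlet condition this gives $(1+\beta Z)v_2(0,t)=O(\eta)$. Hence $v=O(\eta)$.

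The derivative $v_t$ satisfies the same kind of boundary conditions, with the extra exit term $b_y\cdot y'$. This term is $O(\eta)$, because $b_y(0,y)=0$. The same argument thus applies to $v_t$, and
\begin{equation}
\|v\|_\infty+\|v_x\|_\infty+\|v_t\|_\infty+\|v_{xt}\|\le C\eta. \label{low}
\end{equation}

{\it Step 2: the top derivative.} The function $\zeta=v_{tt}$ solves the problem of Lemma \ref{L1}, with $\beta=\partial b/\partial v_1$ and
\[
h=\eta\big(\partial_t^2f-2S_tv_{tt}-S_{tt}v_t\big).
\]
By (\ref{sys}) and (\ref{boot}), $Y'$ and $Y''$ are bounded, so $\|h\|\le C\eta$. Each term of $j$ contains a factor $\partial_tv_1$, $b_y$ or $b_{yy}$, so $|j|\le C\eta$. We apply the lemma to time difference quotients of $v_t$ and pass to the limit. This gives $\|v_{tt}\|\le C_1R+C\eta$.

For small $\eta$, the last three bounds in (\ref{boot}) are therefore strict. The equation also bounds $\|v_{xx}\|$. So the solution continues while $Y\in\mathcal K$, and
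\begin{equation}
Y'=X(Y)+O(\eta). \label{pert}
\end{equation}

{\it Step 3: trapping.} Take a hyperplane transverse to $\mathcal C$ at a point $Y_0$. Choose a norm in which the derivative at $Y_0$ of the Bernoulli return map has norm $\vartheta<1$. On a small ball $\mathcal B$ of radius $d_1$ about $Y_0$ in the hyperplane, this map contracts by the factor $(1+\vartheta)/2$.

Reduce $d$ so that Bernoulli trajectories starting within $d$ of $\mathcal C$ reach the inner half of $\mathcal B$ within time $2T_0$. By (\ref{pert}), for small $\eta$ our solution also reaches $\mathcal B$. It then returns to $\mathcal B$ after each circuit, staying in the interior of $\mathcal K$. Hence it is global, and (\ref{low}) holds for all time.

{\it Step 4: contraction.} Let $(v,Y)$ and $(v^*,Y^*)$ be two such solutions, shifted in time so that $Y(0),Y^*(0)\in\mathcal B$. Put
\[
\zeta=v-v^*,\qquad \tilde Y=Y-Y^*,\qquad \Delta=\|\zeta(0)\|+|\tilde Y(0)|.
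\]
Lemma \ref{L1} applies to $\zeta$ with
\[
h=\eta\big[f-f^*-(S-S^*)v_t^*\big],\qquad j=b(v_1^*,y)-b(v_1^*,y^*).
\]
By (\ref{low}), $\|h\|+|j|\le C\eta(\|\zeta\|+|\tilde Y|)$. Also
\[
\tilde Y'=X(Y)-X(Y^*)+O(\|\zeta\|+\eta|\tilde Y|).
\]
The lemma and Gronwall's inequality give, on $[0,2T_0]$,
\begin{equation}
|\tilde Y(t)|\le C\Delta,\qquad\|\zeta(t)\|\le(Ce^{-ct/\eta}+C\eta)\Delta. \label{diff}
\end{equation}
In particular $\int_0^{2T_0}\|\zeta\|\,dt\le C\eta\Delta$.

Both trajectories stay within $O(d_1+\eta)$ of the Bernoulli trajectory through $Y_0$. Their return times $T,T^*$ equal $T_0+O(d_1+\eta)$, and transversality gives $|T-T^*|\le C\Delta$. With $\Phi$ the monodromy matrix of $\mathcal C$, variation of constants yields
\[
Y(T)-Y^*(T^*)=\Phi\tilde Y(0)+(T-T^*)X(Y_0)+O\big((d_1+\eta)\Delta\big).
\]
Project onto the hyperplane along $X(Y_0)$. This fixes the left side, removes the second term, and turns $\Phi$ into the derivative of the return map. Moreover $\|v(T)-v^*(T^*)\|\le C\eta\Delta$, by (\ref{diff}) and (\ref{low}). Thus
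\begin{equation}
\|v(T)-v^*(T^*)\|+|Y(T)-Y^*(T^*)|\le(\vartheta+Cd_1+C\eta)\Delta. \label{contr}
\end{equation}
We choose $d_1$, and then $\eta_0$, to make the factor less than one.

{\it Step 5: the periodic solution.} We first show that data (\ref{data}) exist when $R$ is large, which we may assume. Given $Y\in\mathcal C$, solve the ODE
\[
Jv_x=\eta\big(f-S\,(0,\sigma x)^{T}\big),\qquad v|_{x=0}=(-Z\sigma_0,\sigma_0).
\]
For these data $v_t=(0,\sigma x)$. They are compatible if $v_2=b(v_1,y)$ and $\sigma=b_y(v_1,y)\cdot y'$ at $x=1$. At $\eta=0$ these two equations have the root $\sigma_0=\sigma=0$, with Jacobian $1+Z\,\partial b/\partial v_1>0$. The implicit function theorem gives a root of size $O(\eta)$. Then $v$, $v_t$ and $v_{xt}$ are $O(\eta)$, and (\ref{sys}) gives $v_{tt}=O(1)$, as required.

Let $t_n$ be the return times of the resulting solution. Apply (\ref{contr}) to successive shifts of this solution. The states at the times $t_n$, and the gaps $t_{n+1}-t_n$, converge geometrically. By (\ref{diff}), so do the shifted solutions on $[0,2T_0]$.

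The bounds on $\|v_{xt}\|$ and $\|v_{tt}\|$ make $v_t$ uniformly H\"older continuous, and by the equation the same is true of $v_x$. The convergence thus also holds in $C^1$, and the limit is a periodic solution satisfying (\ref{low}). Its return point $Y_\eta$ obeys $|Y_\eta-Y_0|\le\frac12(1+\vartheta)|Y_\eta-Y_0|+C\eta$. This proves (i).

By (\ref{contr}), all data (\ref{data}) lead to the same limit. The deviations of the gaps from the period decay geometrically, and their sum gives the time translate in (ii).

{\it Step 6: the pressure.} By (\ref{low}), $Jv_x=\eta f(x,0,Y)+O(\eta^2)$, and the exit condition is $v_2=(s/U)v_1+O(\eta^2)$. This linear two point problem is uniquely solvable, since $1+Zs/U\ge1$. Hence $v=\eta v^{(1)}(x,Y)+O(\eta^2)$ with $v^{(1)}$ smooth, and (\ref{exp}) follows.

Where $s=0$ we have $\nabla s=0$, because $s\ge0$. The Bernoulli velocity vanishes there too, so $f(x,0,Y)=(-e^PA_t,0)$. Consequently
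\[
v_2^{(1)}=e^P\int_x^1A_t\,dx',\qquad v_1^{(1)}=-Ze^P\int_0^1A_t\,dx'.
\]
Since $\log p=B-u^2/2$ and $u=O(\eta)$, we obtain (\ref{p1}).
\end{proof}

\bigskip

We now construct cycles for (\ref{m1})--(\ref{m2}), assuming (H1)--(H3). At $\delta=0$ the lower mass follows a solution of
\[
\phi''+\kappa(\phi)=0,\qquad \phi(0)=a>0,\quad\phi'(0)=0.
\]
This function is even, has a period $T_a$, and decreases on $(0,T_a/2)$. It equals $a\cos t$ for $|t|\le\pi/2$, and is negative on the rest of the period. Conservation of energy gives $|\phi|,|\phi'|\le a$. The upper mass tends to the unique $T_a$-periodic solution $\psi$ of
\[
L\psi=k\phi,\qquad L=m_2\partial_t^2+r_2\partial_t+K .
\]
A lag of the upper edge is the classical source of energy for VF vibration \cite{IF,Ti}. The next lemma establishes this lag at every amplitude, collisions included.

\begin{lem}\label{L2}
We have $\psi(t)>\psi(-t)$ for $0<t<T_a/2$, and $\psi(\pi/2)>0$. Moreover
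\begin{equation}
\psi(-\pi/2)<0 \label{late}
\end{equation}
in case (a), and in case (b) if $r_2/K$ is below a constant depending only on $\sup\kappa'$.
\end{lem}

\begin{proof}
Let $F_c=\phi-\kappa(\phi)\ge0$ be the contact force. Put
\[
M=(K-m_2)^2+r_2^2,\qquad \psi_0=\frac kM\big[(K-m_2)\phi-r_2\phi'\big].
\]
Using $\phi''=-\phi+F_c$, we find
\begin{equation}
L(\psi-\psi_0)=\frac{km_2r_2}M(F_c'+\nu F_c),\qquad\nu=\frac{r_2^2-m_2K+m_2^2}{m_2r_2}. \label{psi0}
\end{equation}
In case (a), $F_c=0$ and $\psi=\psi_0$, which gives all three claims.

In case (b), $L=m_2(\partial_t+\nu_1)(\partial_t+\nu_2)$ with $\nu_1,\nu_2>0$. The odd periodic function $o(t)=\psi(t)-\psi(-t)$ satisfies
\[
m_2^2(\nu_1^2-\partial_t^2)(\nu_2^2-\partial_t^2)\,o=-2kr_2\phi'>0\quad\text{on }(0,T_a/2).
\]
Both $o$ and $o''$ vanish at the endpoints. Two applications of the maximum principle give $o>0$.

Next, $\nu-\nu_1=(\nu_2^2+1)/(\nu_1+\nu_2)>0$. On periodic functions each $(\partial_t+\nu_i)^{-1}$ preserves positivity. So does
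\[
(\partial_t+\nu_1)^{-1}(\partial_t+\nu)=1+(\nu-\nu_1)(\partial_t+\nu_1)^{-1}.
\]
By (\ref{psi0}), $\psi\ge\psi_0$, and $\psi_0(\pi/2)=kr_2a/M>0$.

Finally let $\tau=r_2/K\le1$, so that $m_2\le K\tau^2/4$. Then
\[
L(\phi-\tau\phi')=K\phi+(m_2-K\tau^2)\phi''-\tau m_2\phi'''=K\big(\phi+O(\tau^2a)\big).
\]
The positive operator $L^{-1}$ has norm $1/K$ in the maximum norm. Hence $\psi(-\pi/2)=(ka/K)(-\tau+O(\tau^2))$, which is negative for small $\tau$.
\end{proof}

Let $F(y)=\int_0^1(\bar\rho-1)A_{y_1}dx$. Define the aerodynamic work and the dissipation per cycle by
\[
W(a)=\int_0^{T_a}F(\phi,\psi)\,\phi'\,dt,\qquad
D(a)=\int_0^{T_a}\big(r_1(\phi)\phi'^2+r_2\psi'^2\big)dt .
\]

\begin{thm}[Self-oscillation with closure]\label{T2}
Assume (H1)--(H3). Then $W(a)>0$ for all $a>0$. Put $\lambda_*=\inf_{a>0}D(a)/W(a)$. For each $\lambda>\lambda_*$ the equation
\begin{equation}
\lambda W(a)=D(a) \label{amp}
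\end{equation}
has a largest root $a_*$, which increases to infinity with $\lambda$.

For almost every $\lambda>\lambda_*$, all $\delta<\delta_0(\lambda)$ and all $\eta<\eta_0(\lambda,\delta)$, the system (\ref{mass}), (\ref{mom}), (\ref{bc}), (\ref{m1}), (\ref{m2}) has a periodic $C^1$ solution. It is exponentially attracting in the sense of Theorem \ref{T1}. With $a=a_*$ and a suitable time origin,
\begin{equation}
|Y-(\phi,\psi,\phi',\psi')|\le C\delta+C_\delta\eta\qquad\text{for }|t|\le T_a. \label{close}
\end{equation}
In every cycle the exit flux is exactly zero on one time interval and positive on another.
\end{thm}

\begin{proof}
Since $\phi$ is even,
\[
W(a)=\int_0^{T_a/2}\big[F(\phi(t),\psi(-t))-F(\phi(t),\psi(t))\big]\,|\phi'(t)|\,dt .
\]
By (\ref{dec}), (H1) and (H2), $F$ is nonincreasing in $y_2$. Lemma \ref{L2} makes the integrand nonnegative. Just before $t=\pi/2$ we have $\phi(t)>0$ and $\psi(t)>\max(0,\psi(-t))$, so there it is positive. Hence $W>0$.

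The function $F$ is bounded, so $W\le Ca$. Also $D\ge\frac\pi2a^2\inf r_1$. The smooth function $D/W$ therefore tends to infinity with $a$, and the claims about $a_*$ follow. By Sard's theorem almost every $\lambda$ is a regular value of $D/W$. For such $\lambda$ we have $(D/W)'(a_*)>0$, that is,
\begin{equation}
(\lambda W-D)'(a_*)<0. \label{nondeg}
\end{equation}

We apply the method of averaging to the Bernoulli model. On the section $\{y_1'=0,\ y_1>0\}$ use the coordinates $a=y_1$ and $\xi=(y_2,y_2')-(\psi(0),\psi'(0))$, where $\psi$ corresponds to $a$. The energy $\frac12y_1'^2+\int_0^{y_1}\kappa$ equals $a^2/2$ on the section. Its rate of change is $\delta y_1'[\lambda F-r_1y_1'-k(y_1-y_2)]$. Over one period,
\[
\int k(\phi-\psi)\phi'=\int k\phi\psi'=\int\psi'L\psi=\int r_2\psi'^2 .
\]
So the return map has the form
\[
a\mapsto a+\delta\,G_1(a,\xi,\delta),\qquad \xi\mapsto\Psi(a)\xi+\delta\,G_2(a,\xi,\delta),
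\]
with $G_1,G_2$ smooth and $G_1(a,0,0)=(\lambda W-D)/a$. Here $\Psi(a)$ is the time $T_a$ map of the damped equation $Ly_2=0$, whose eigenvalues lie inside the unit circle.

By (\ref{nondeg}), the implicit function theorem solves $G_1=0$ and $(I-\Psi)\xi=\delta G_2$ near $(a_*,0)$. This gives a fixed point $(a_*,0)+O(\delta)$. The off-diagonal blocks of its Jacobian are $O(\delta)$. Two multipliers are thus close to the eigenvalues of $\Psi(a_*)$, and the third is
\[
1+\delta\,(\lambda W-D)'(a_*)/a_*+O(\delta^2)\in(0,1).
\]
Theorem \ref{T1} now gives the periodic solution and (\ref{close}).

Near $t=T_a/2$ we have $y_1<0$, so the exit flux vanishes by (\ref{bc}). Shortly before $t=\pi/2$ we have $y_1,y_2>0$, so it is positive.
\end{proof}

\bigskip

Condition (\ref{late}) says that the upper edge is still shut when the lower edge reopens, as in normal phonation. It leads to two pressure peaks.

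\begin{thm}[Unequal double peaks]\label{T3}
In Theorem \ref{T2}, suppose that (\ref{late}) holds at $a=a_*$. Then, for small $\delta$ and $\eta<\eta_0(\lambda,\delta)$, the air pressure at every $x$ has at least two local maxima per cycle. The first belongs to the closing stage, and exceeds the lung pressure $e^P$ by an amount of order $\eta$. The second belongs to the opening stage, and is lower than the first by an amount of order $\eta$. Between them lies a trough that is below both by an amount of order $\eta$.
\end{thm}

\begin{proof}
On the orbit $(\phi,\psi)$, the lower edge closes at $t_c=\pi/2-T_a$ and reopens at $-\pi/2$. The upper edge opens at $t_o=\inf\{t>-\pi/2:\psi(t)>0\}$. By (\ref{late}) and Lemma \ref{L2}, $|t_o|<\pi/2$.

Let $\ell(x,t)$ be the value of $p_1/(Ze^Pa)$ along this orbit. It is continuous. By (\ref{p1}) and (H1),
\[
\ell(x,t_c)=1,\qquad\ell(x,t)=\sin t\quad\text{for }-\pi/2\le t\le t_o .
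\]
Fix $\ell_0$ with $\max(0,\sin t_o)<\ell_0<1$. Choose $t_1<\dots<t_5<t_1+T_a$ as follows:
\begin{itemize}
\item $t_1$ just before $t_c$, with $\phi,\psi>0$;
\item $t_2$ just after $t_c$, with $\phi<0$ and $\ell>\ell_0$;
\item $t_3=-\pi/2$, where $\psi<0$ and $\ell=-1$;
\item $t_4$ just after $t_3$, with $\psi<0$ and $\ell>-1$;
\item $t_5$ just after $t_o$, with $\phi,\psi>0$, and such that $\ell<\ell_0$ on $[t_3,t_5]$.
\end{itemize}
The function $p_1$ does not depend on $\delta$. By (\ref{close}), these strict inequalities, and $\ell(t_4)>\ell(t_3)$, persist on the true orbit with fixed margins, uniformly in $x$.

Put $\Pi=\log p-P$, and use (\ref{exp}) and (\ref{dec}). At $t_1$ and $t_5$ the glottis is open, so $\Pi\le-c<0$ with $c$ independent of $\eta$. At $t_2,t_3,t_4$ it is closed, so $\Pi=\eta Ze^Pa\,\ell+O(\eta^2)$. At all times $\Pi\le\eta Ze^Pa\,\ell+O(\eta^2)$. For small $\eta$ it follows that
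\[
\Pi(t_2)>\eta Ze^Pa\,\ell_0>\max_{[t_3,t_5]}\Pi\ge\Pi(t_4)>\Pi(t_3)>\max\{\Pi(t_1),\Pi(t_5)\}.
\]
Each strict inequality has a margin of order $\eta$ or more, while $\Pi\le C\eta$ everywhere. The maxima of $\Pi$ on $[t_1,t_3]$ and on $[t_3,t_5]$ are therefore interior, and have the stated heights.
\end{proof}

{\it These peaks are an unsteady effect.} Under Bernoulli's law the pressure equals $e^P$ throughout closure and never exceeds it. In the full system the walls keep moving after the jet is cut off. They first push air back against the subglottal impedance, and later draw air in. Formula (\ref{p1}) measures this displaced flow, whose role near collision was studied in \cite{Dev}.

A higher peak followed by a lower one is also the pattern computed in \cite{LQX} and measured in \cite{JT}. We do not claim that the heights, or all the mechanisms, are the same. In particular the measured signal includes tissue contact stress.

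\begin{rmk}
The threshold $\lambda_*$, the amplitude law (\ref{amp}) and formula (\ref{p1}) do not involve $\theta$. The term $\rho uA_t$ is thus needed neither for the oscillation nor for the two peaks.
\end{rmk}

\section{CONCLUDING REMARKS}

We have proved that a compressible semi-continuum VF model sustains an attracting oscillation of finite amplitude, with complete closure and two unequal pressure peaks. To leading order the amplitude is given by the scalar equation (\ref{amp}). For any other smooth two mass system of the form (\ref{ode}), Theorem \ref{T1} reduces the existence of a stable oscillation at small $\eta$ to a Floquet condition on a four dimensional ODE.

The results have limits. The constants $\delta_0$ and $\eta_0$ are not explicit, and they depend on the smoothing of closure. We have not verified the hypotheses for the parameter table of \cite{LQX}. The data (\ref{data}) exclude strong initial sound waves, and the jet law remains empirical. Explicit constants, sharp collisions and viscous flow in the nearly closed glottis are left for future work.

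\section{APPENDIX: DERIVATION OF THE FLOW SYSTEM WITH AN ERROR BOUND}

Rescale time so that $\eta=1$. Consider the channel
\[
\Omega(t)=\{0<x<1,\ |z|<\eps\hat A/2\},\qquad \hat A=A(x,\hat y(t)),\quad \eps\le1,
\]
with outer normal $\vec n$. The density $\varrho>0$ and the velocity $\vec u$ obey:

\noindent$\bullet$ mass balance:
\begin{equation}
\varrho_t+\dv(\varrho\vec u)=0; \label{ns1}
\end{equation}
$\bullet$ momentum balance:
\begin{equation}
\varrho(\vec u_t+\vec u\cdot\nabla\vec u)+\nabla\varrho=\dv\Sigma,\qquad
\Sigma=\Sigma(\vec u)=\mu\big(\nabla\vec u+\nabla\vec u^{\,T}-\tfrac23\dv\vec u\,I\big); \label{ns2}
\end{equation}
$\bullet$ motion of the masses under the full wall stress:
\begin{equation}
\hat y''=g(\hat y,\hat y')+\Lambda\hat F,\qquad
\hat F=\int_{\rm walls}\pm\tfrac12\nabla_yA(x,\hat y)\,\big[(\varrho-1)\vec n-\Sigma\vec n\big]_z\,dS. \label{ns3}
\end{equation}
The signs refer to the upper and lower walls. These move with velocity $\vec w=(0,\pm\eps\hat A_t/2)$, and $\vec u-\vec w$ is tangent to them. This covers both slip and no slip. Let $\vec\tau$ be the tangential part of $\Sigma\vec n$.

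Let $(\rho,u,y)$ solve (\ref{mass})--(\ref{ode}) with $\theta=0$. Let $\omega$ and $\hat\omega$ denote $(uA_x+\nabla_yA\cdot y')/A$, with $A$ and its derivatives evaluated at $y$ and at $\hat y$ respectively. Define
\[
\vec U=(u,z\hat\omega),\qquad r=\rho\,e^{-z^2\gamma/2},\qquad\gamma=\omega_t+u\omega_x+\omega^2 .
\]
The relative energy method and the tilted velocity follow \cite{BFLN}. Here the tilt combines the true wall position with the model wall velocity, so no change of domain is needed. The factor in $r$ balances the transverse acceleration, and gains one order in $\eps$. With $\vec d=\vec u-\vec U$, put
\begin{gather*}
H=\varrho\log(\varrho/r)-\varrho+r,\qquad \mathcal E=\tfrac12\varrho|\vec d|^2+H,\\
E=\frac1\eps\int_\Omega\mathcal E+\tfrac12(\hat y'-y')\cdot\Lambda^{-1}(\hat y'-y')+\tfrac12|\hat y-y|^2 .
\end{gather*}
Let $\vec t=u\,(1,\pm\eps\hat A_x/2)$, which is tangent to the walls. The wall shear term, analogous to that of \cite{BN}, and the inflow of relative energy at the ends are
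\[
\mathcal W=\frac1\eps\int_{\rm walls}\vec\tau\cdot(\vec u-\vec w-\vec t\,)\,dS,\qquad
\mathcal J=-\frac1\eps\Big[\int\big(\mathcal E\vec u+(\varrho-r)\vec d-\Sigma\vec d\,\big)\cdot(1,0)\,dz\Big]_{x=0}^{x=1}.
\]

\begin{thm}\label{T4}
Let $(\rho,u,y)$ be a $C^2$ solution as above on $[0,T]$, with $\rho>0$. Let $(\varrho,\vec u,\hat y)$ be a classical solution of (\ref{ns1})--(\ref{ns3}) on $[0,T]$, with $|\hat y|+|\hat y'|\le R$. Then
\begin{equation}
E(t)\le C\Big(E(0)+\eps^4+\mu+\int_0^t(\mathcal W_++\mathcal J_+)\,dt'\Big), \label{rate}
\end{equation}
where $C$ depends only on $T,R,A,g,\Lambda$ and the reduced solution.
\end{thm}

\begin{proof}
Define the residuals
\[
\vec R_m=\vec U_t+\vec U\cdot\nabla\vec U+\nabla\log r,\qquad
R_c=(\partial_t+\vec U\cdot\nabla)\log r+\dv\vec U .
\]
Equations (\ref{ns1})--(\ref{ns2}) give
\begin{align*}
\partial_t(\tfrac12\varrho|\vec d|^2)+\dv(\tfrac12\varrho|\vec d|^2\vec u)
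&=\vec d\cdot\big(\dv\Sigma-\nabla\varrho+\varrho\nabla\log r-\varrho\vec R_m-\varrho\,\vec d\cdot\nabla\vec U\big),\\
H_t+\dv(H\vec u)&=-(\varrho-r)\big(R_c+\dv\vec d+\vec d\cdot\nabla\log r\big).
\end{align*}
Their sum is
\begin{equation}
\mathcal E_t+\dv\big(\mathcal E\vec u+(\varrho-r)\vec d-\Sigma\vec d\,\big)
=-\Sigma:\nabla\vec d-\varrho\,\vec d\cdot(\vec d\cdot\nabla\vec U+\vec R_m)-(\varrho-r)R_c. \label{rel}
\end{equation}

The reduced equations read $(\partial_t+u\partial_x)\log\rho+u_x+\omega=0$ and $u_t+uu_x+(\log\rho)_x=0$. Hence
\[
R_c=\hat\omega-\omega+O(z^2),\qquad
\vec R_m=\big(-\tfrac12z^2\gamma_x,\ z(\hat\omega_t+u\hat\omega_x+\hat\omega^2-\gamma)\big).
\]
Both are bounded, and both are $O(\eps^2+|\hat y-y|+|\hat y'-y'|)=O(\eps^2+\sqrt E)$. The gradient $\nabla\vec U$ is bounded as well.

Young's inequality gives $(\varrho-r)\sigma\le H+r(e^\sigma-1-\sigma)$ for real $\sigma$. So $|(\varrho-r)R_c|\le H+CR_c^2$ and $\varrho\le H+C$. The form $\Sigma(\vec u):\nabla\vec U$ is symmetric and nonnegative, so $-\Sigma:\nabla\vec d\le\frac14\Sigma(\vec U):\nabla\vec U\le C\mu$. The right side of (\ref{rel}) is therefore at most $C(\mathcal E+E+\eps^4+\mu)$.

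Integrate (\ref{rel}) over $\Omega(t)$ and divide by $\eps$. The ends give $\mathcal J$. On the walls the flux $\mathcal E\vec u\cdot\vec n$ cancels against the motion of the boundary, and
\[
\vec d=(\vec u-\vec w-\vec t\,)+\big(0,\pm\tfrac\eps2\nabla_yA(x,\hat y)\cdot(\hat y'-y')\big),
\]
where the first part is tangent. The remaining wall terms thus equal
\[
\mathcal W+(F_r-\hat F)\cdot(\hat y'-y'),\qquad F_r=\int_0^1(r|_{\rm wall}-1)\nabla_yA(x,\hat y)\,dx .
\]
Let $F_\rho=\int_0^1(\rho-1)\nabla_yA(x,y)\,dx$. By (\ref{ode}) and (\ref{ns3}), the last two terms of $E$ have derivative at most $(\hat F-F_\rho)\cdot(\hat y'-y')+CE$. The unknown force $\hat F$ cancels in the sum, and $|F_r-F_\rho|\le C(\eps^2+\sqrt E)$. We arrive at
\[
E'\le C(E+\eps^4+\mu)+\mathcal W+\mathcal J,
\]
and Gronwall's inequality gives (\ref{rate}).
\end{proof}

The end term $\mathcal J$ vanishes for a periodic channel. It is nonpositive if $\vec u=\vec U$ at the ends and $\varrho=r$ where air enters. For Navier friction $\vec\tau=-\beta_w(\vec u-\vec w)$ with $\beta_w\ge0$, completing the square gives $\mathcal W\le C\beta_w/\eps$.

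Take such ends, perfect slip, and $E(0)=O(\eps^4+\mu)$. Since $r=\rho+O(\eps^2)$, the section averages of density and axial momentum are then within $O(\eps^2+\sqrt\mu)$ of $\rho$ and $\rho u$ in $L^1$. The motion of the masses has the same accuracy. The bound stated in \cite{BFLN} gives $O(\sqrt\eps+\sqrt\mu)$ for rigid walls. That work covers weak solutions in three dimensions, whereas (\ref{rate}) is an a priori estimate for classical planar flows.

\begin{rmk}
For no-slip walls, $|\mathcal W|\le C\eps^{-1}\int|\vec\tau|\,dS$, and convergence is conditional on the wall shear. The derivation in \cite{LQX} assumes a wall shear of order $\mu^{1/2}$ and a gap much wider than $\mu^{1/2}$. Under these assumptions $\mathcal W\to0$. If $\eps$, $\mu$ and the initial and end terms also tend to zero, the section averages converge to the solution with $\theta=0$. That solution satisfies the equations with $\theta=1$ only if $uA_t\equiv0$.

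The extra term in \cite{LQX,XHQ} comes from differentiating the momentum of a moving slice with $A_t$ multiplied by the section average of the axial momentum density. The transport theorem calls for the wall value, which is zero under no slip.
\end{rmk}

\end{document}
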